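\documentclass[11pt]{amsart}
\usepackage{a4wide,enumerate,mathrsfs}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}

\title[Species-dependent volume filling]{Degenerate cross-diffusion population
models with species-dependent volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cross-diffusion systems for populations competing for space are studied. The existence theorem of Zamponi and J\"ungel requires that all species respond to the free volume through the same function $q$. Here, each species has its own function $q_i$. Global bounded weak solutions are constructed in three situations: for two species whose rates are arbitrary functions of the total density, provided that each species alone is parabolic; for any number of such species under an explicit bound on the contrast of the rates; and for parabolic systems with a weighted gradient structure, which include $q_i(s)=s^{\alpha_i}$ for all $\alpha_i>0$ and the systems of Zamponi and J\"ungel. The first two cases rest on an entropy which generally does not symmetrize the equations. Counterexamples mark the limits of these results. The theorem of Zamponi and J\"ungel becomes false if the condition $q_1=\cdots=q_n$ is simply deleted, and for three species there are smooth increasing functions $q_i$ for which the system is parabolic but has no entropy.
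\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

This paper is about the global solvability of population models in which a lack of free space hinders the motion of each species, and hinders different species in different ways. The volume fractions $u=(u_1,\ldots,u_n)$ solve
\begin{align}
  & \pa_t u=\diver(A(u)\na u)\quad\mbox{in }\Omega,\ t>0, \label{eq} \\
  & (A(u)\na u)\cdot\nu=0\quad\mbox{on }\pa\Omega,\ t>0,\qquad
  u(0)=u^0\quad\mbox{in }\Omega, \label{bic}
\end{align}
where $\Omega\subset\R^d$ ($d\ge1$) is a bounded Lipschitz domain and
\begin{equation}\label{def.A}
  A_{ij}(u)=\delta_{ij}p_i(u)q_i(v)+u_ip_i(u)q_i'(v)
  +u_iq_i(v)\frac{\pa p_i}{\pa u_j}(u),\qquad v=1-\sum_{k=1}^n u_k.
\end{equation}
The letter $v$ always stands for the free volume belonging to $u$, and $u$ takes its values in the closure of the simplex $\D=\{u\in(0,1)^n:v>0\}$. In the underlying lattice model, $p_i$ is the tendency of the $i$th species to leave a cell, and $q_i(v)$ is its ability to enter a cell with free volume $v$.

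Zamponi and J\"ungel \cite[Theorem 1]{ZaJu17} (see also \cite{ZaJu17c}) proved that global bounded weak solutions exist if
\begin{equation}\label{same}
  q_1=\cdots=q_n=:q
\end{equation}
and if, for some $\gamma>0$,
\begin{equation}\label{ZJ}
\begin{aligned}
  & q_i\in C^3([0,1]),\quad q_i(0)=0,\quad q_i'\ge\gamma q_i>0\ \mbox{ in }(0,1), \\
  & p_i=\exp(\pa\chi/\pa u_i)\quad\mbox{with a convex function }
  0\le\chi\in C^3(\overline\D).
\end{aligned}
\end{equation}
They single out more general rates as a difficult problem. The lattice model gives no reason for \eqref{same}: a soft and a stiff cell type, for instance, should react differently to crowding. Let us recall what is known.

\begin{example}\rm
{\em 1.\ Size exclusion.} For constant $p_i$ and $q(s)=s$, global weak solutions were constructed by Burger, Di Francesco, Pietschmann, and Schlake \cite{BDPS10}. Nonlinear functions $q$ were admitted in \cite{Jue15}, and a coupling to the Poisson equation in \cite{GeJu18}.

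{\em 2.\ Proportional rates.} Chen, J\"ungel, Lin, and Liu \cite{CJLL24} observed that the theorem of \cite{ZaJu17} allows each $q_i$ to be a constant multiple of $q$, and that $q'\ge\gamma q$ can be relaxed to $q'>0$ in $(0,1]$. We know of no large-data existence result for \eqref{eq}--\eqref{def.A} with degenerate functions $q_i$ that are not proportional.

{\em 3.\ General systems.} An entropy density is a function $h$ for which $h''A$ is positive definite; here and below, definiteness refers to the quadratic form. The existence of such a function is discussed in \cite{ChJu21,CJZ26}. The latter work also gives parabolic systems without entropy, the obstruction being a closed orbit of a column of $A$.
\qed
\end{example}

Two things go wrong without \eqref{same}. First, the $i$th flux equals
\begin{equation}\label{flux}
  (A(u)\na u)_i=u_ip_iq_i\na\log\frac{u_ip_i}{q_i}=q_i^2\na\frac{u_ip_i}{q_i},
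\end{equation}
but the potentials $\log(u_ip_i/q_i)$ are no longer the partial derivatives of one function. Thus, the {\em gradient-flow structure is lost}. Second, the equations may {\em degenerate at different rates} as $v\to0$, and the $H^1$ bound for $q(v)^{1/2}$, on which the compactness argument of \cite{ZaJu17} is built, has no obvious substitute.

Our main idea is to give up the symmetry of $h''A$. Let $n=2$ and $p_1=p_2=1$, and set
\begin{equation}\label{h.two}
  h(u)=u_1\log u_1+u_2\log u_2+\int_1^v\log\big(q_1(s)+q_2(s)\big)ds.
\end{equation}
Then, for all $z\in\R^2$,
$$
  (q_1+q_2)\,z^\top h''Az=\sum_{i=1}^2\frac{(Az)_i^2+q_1q_2z_i^2}{u_i}
  +\big(q_1q_2'+q_1'q_2+(1-v)q_1'q_2'\big)(z_1+z_2)^2.
$$
Hence, \eqref{h.two} is an entropy density for {\em every} pair of nondecreasing functions $q_1$, $q_2$. The general mechanism is geometric. We attach two lengths to each species. The entropy production is a sum of squares as soon as all these pairs can be completed to triangles by a common third side (Lemmas \ref{lem.tri} and \ref{lem.HA}). For two species this is always possible.

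The second idea is to use no gradient bounds near $v=0$. The entropy production controls the flux itself, with a weight that vanishes at $v=0$. It is then enough to identify the limit of approximate fluxes where the system does not degenerate.

In this way we obtain an existence theorem which contains that of \cite{ZaJu17} (Theorem \ref{thm.ex}). We then ask whether \eqref{ZJ} alone implies global existence. It does not, even for two species (Theorem \ref{thm.non}). The counterexample uses nonconstant $p_i$. For constant $p_i$, we show that two is the largest number of species for which an entropy always exists (Theorem \ref{thm.noent}).

Section \ref{sec.main} contains the statements, and Section \ref{sec.aux} the algebraic estimates and two lemmas on scalar equations. The theorems are proved in Sections \ref{sec.ex}--\ref{sec.noent}. What remains open is described in Section \ref{sec.ext}.

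\section{Main results}\label{sec.main}

Let $\D_*=\{u\in\overline\D:0<v<1\}$. Our standing hypothesis is that, for $i=1,\ldots,n$,
\begin{equation}\label{hp}
\begin{aligned}
  & q_i\in C^0([0,1])\cap C^1((0,1)),\quad q_i(0)=0,\quad q_i>0\ \mbox{ in }(0,1], \\
  & p_i\in C^0(\overline\D)\cap C^1(\D_*),\quad p_i>0\ \mbox{ in }
  \overline\D\setminus\{0\}.
\end{aligned}
\end{equation}
Let $\F$ be the set of Lipschitz functions $f:\overline\D\to\R$ which, for some $\eps>0$, are constant on $\{v\le\eps\}$ and constant on $\{v\ge1-\eps\}$.

\begin{definition}\label{def.weak}\rm
A function $u:\Omega\times[0,T]\to\overline\D$ is a {\em weak solution} to \eqref{eq}--\eqref{bic} on $[0,T]$ if $f(u)\in L^2(0,T;H^1(\Omega))$ for all $f\in\F$, the flux
$$
  J:=A(u)\na u\quad\mbox{on }\{0<v<1\},\qquad J:=0\quad\mbox{elsewhere},
$$
belongs to $L^2(\Omega\times(0,T))$, and
\begin{equation}\label{weak}
  \int_\Omega(u(t)-u^0)\cdot\phi\,dx+\int_0^t\int_\Omega J:\na\phi\,dxdt'=0
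  \quad\mbox{for }\phi\in H^1(\Omega;\R^n),\ t\in[0,T].
\end{equation}
\end{definition}

The choice $f(u)=\zeta(v)u_i$ with $\zeta\in C_c^\infty(0,1)$ shows that $\na u$ is well defined a.e.\ on $\{0<v<1\}$. On the complement, all mobilities $u_ip_iq_i$ in \eqref{flux} vanish. Note that \eqref{weak} gives $\pa_tu\in L^2(0,T;H^1(\Omega)')$.

If $p_i$ depends only on the total density, we write $p_i=p_i(v)$ and set, for $0<s<1$,
\begin{equation}\label{DE}
  D_i=p_iq_i,\qquad
  E_i=p_iq_i+(1-s)(p_iq_i'-p_i'q_i)
  =(1-s)^2p_i^2\,\frac{d}{ds}\frac{q_i}{(1-s)p_i}.
\end{equation}
When only the $i$th species is present, \eqref{eq} reduces to $\pa_tv=\diver(E_i(v)\na v)$. If all $E_i$ are positive, we measure the contrast between the species by the functions
$$
  \Theta_1=\max_{i,j}\frac{\sqrt{E_i}-\sqrt{E_j}}{\sqrt{D_i}+\sqrt{D_j}},\qquad
  \Theta_2=\max_{i,j}\frac{\sqrt{D_i}-\sqrt{D_j}}{\sqrt{E_i}+\sqrt{E_j}}.
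$$
We consider three alternative structural conditions.
\begin{enumerate}[(A)]
\item {\em Two types.} We have $p_i=p_i(v)$ and $E_i>0$ in $(0,1)$ for all $i$, and each pair $(p_i,q_i)$ equals $(p_1,q_1)$ or $(p_2,q_2)$. The last requirement is void for $n=2$.
\item {\em Bounded contrast.} We have $p_i=p_i(v)$ and $E_i>0$ in $(0,1)$ for all $i$, and $\Theta_1\Theta_2\le\theta^2$ in $(0,1)$ for some $\theta\in(0,1)$.
\item {\em Weighted gradient structure.} There are $\alpha_i>0$ and $\Psi\in C^2(\D_*)$ with $\log(p_i/q_i)=\alpha_i\pa\Psi/\pa u_i$ for all $i$, and the eigenvalues of $A(u)$ have positive real parts for $u\in\D_*$.
\end{enumerate}
In cases (A) and (B), the entropy density is
\begin{equation}\label{h.AB}
  h(u)=\sum_{i=1}^nu_i\log\frac{u_i}{1-v}+\Phi(v),\qquad \Phi''(s)=\frac{\mu(s)}{1-s},
\end{equation}
where
\begin{equation}\label{mu}
  \mu=\frac{E_1+E_2}{D_1+D_2}\quad\mbox{in case (A)},\qquad
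  \mu=\max\bigg\{\frac{\Theta_1^2}{\theta^2},\,
  \theta^2\frac{\min_iE_i}{\max_iD_i}\bigg\}\quad\mbox{in case (B)}.
\end{equation}
For $n=2$ and $p_i=1$, case (A) gives \eqref{h.two} up to an affine function. In case (C), we take
\begin{equation}\label{h.C}
  h(u)=\sum_{i=1}^n\frac{u_i}{\alpha_i}(\log u_i-1)+\Psi(u).
\end{equation}
Weights of this kind are familiar from models without volume filling \cite{CDJ18}. In all cases, $h$ is convex in $\D$ (Lemma \ref{lem.HA}) and hence bounded from below. We extend it to $\overline\D$ by its lower semicontinuous envelope.

\begin{theorem}[Global existence]\label{thm.ex}
Assume \eqref{hp} and one of the conditions {\rm (A)}, {\rm (B)}, {\rm (C)}. Let $u^0:\Omega\to\overline\D$ be measurable with $h(u^0)\in L^1(\Omega)$. Then there is a function $u$ with the following properties.
\begin{enumerate}[\rm (i)]
\item It is a weak solution to \eqref{eq}--\eqref{bic} on $[0,T]$ for every $T>0$.
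\item We have $\zeta(v)\sqrt{u_i}\in L^2(0,T;H^1(\Omega))$ for all $\zeta\in C_c^\infty(0,1)$ and, for $t>0$,
\begin{equation}\label{ei}
  \int_\Omega h(u(t))dx+4\int_0^t\int_{\{0<v<1\}}
  \sum_{i,j=1}^nS_{ij}(u)\na\sqrt{u_i}\cdot\na\sqrt{u_j}\,dxdt'
  \le\int_\Omega h(u^0)dx.
\end{equation}
Here, $S$ is the symmetric part of $(\sqrt{u_iu_j}\,(h''A)_{ij})$. It extends to a continuous, positive definite matrix on $\D_*$.
\item Conditions \eqref{same}--\eqref{ZJ} imply {\rm (C)} with $\alpha_i=1$. In this case, the functions $\sqrt q$, $\sqrt{u_iq}$, $u_ip_i\sqrt q$ belong to $L^2(0,T;H^1(\Omega))$, where $q=q(v)$, and
\begin{equation}\label{flux.ZJ}
  J_i=\sqrt q\,\na(u_ip_i\sqrt q)-3u_ip_i\sqrt q\,\na\sqrt q.
\end{equation}
The second integrand in \eqref{ei} is at least $c_0(q\sum_i|\na\sqrt{u_i}|^2+|\na\sqrt q|^2)$ for some $c_0>0$, and $v>0$ a.e.\ if $\log q\notin L^1(0,1)$.
\end{enumerate}
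\end{theorem}

Part (iii) recovers \cite[Theorem 1]{ZaJu17}, except that we do not specify $c_0$.

\begin{remark}\label{rem.ex}\rm
The following rates are covered, subject to \eqref{hp}.

1.\ Condition (A) holds for $n=2$, constant $p_i$, and {\em arbitrary} nondecreasing $q_1$, $q_2$, for instance $q_1(s)=\sqrt s$ and $q_2(s)=e^{-1/s}$. More generally, $p_1$ and $p_2$ may be unrelated nondecreasing functions of $u_1+u_2$. This includes $p_i=u_1+u_2$, the guiding example of \cite{ZaJu17}, for which $\chi$ is not $C^1$ up to $u=0$.

2.\ Suppose that $0<D_i\le\kappa_1D_j$ and $0<E_i\le\kappa_2E_j$ for all $i$, $j$. Then $\Theta_1\Theta_2\le(\sqrt{\kappa_1}-1)(\sqrt{\kappa_2}-1)/4$. In particular, (B) holds for any $n$ if $p_i=1$ and
$$
  0\le q_i'\le\kappa q_j'\quad\mbox{for all }i,j\mbox{ and some }\kappa<9.
$$

3.\ Condition (C) holds for any $n$ if $q_i=q^{\alpha_i}$ and $p_i=\exp(\alpha_i\pa\chi/\pa u_i)$, where $q$ is nondecreasing and $\chi\in C^2(\overline\D)$ is convex. Indeed, $\Psi=\chi+\int_1^v\log q\,ds$ is convex, so the eigenvalues of $A$ are positive by \eqref{BM} below. In particular, constant $p_i$ and $q_i(s)=s^{\alpha_i}$ are admissible for all $\alpha_i>0$.

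The condition $h(u^0)\in L^1(\Omega)$ holds if $u^0$ takes its values in a compact subset of $\D_*$. In the above examples with constant $p_i$, it holds for all $u^0$ if $\log q_i\in L^1(0,1)$ for all $i$. For \eqref{h.AB}, this follows from $\mu\le C\sum_iE_i/D_i$.
\qed
\end{remark}

Theorem \ref{thm.ex} is proved by a Galerkin method in the entropy variables $w=h'(u)$, which keep the approximations inside $\D$ as in \cite{BDPS10,Jue15}. The time derivative is regularized in a similar way as in \cite{BHJ24}. Compactness comes from a monotonicity argument in the spirit of \cite{AlLu83,Mou16}.

The next theorem shows that some structural condition is needed.

\begin{theorem}[Nonexistence]\label{thm.non}
In each of the following situations, there exist $u^0\in C^\infty(\overline\Omega;\D_*)$ and $T^*<\infty$ such that \eqref{eq}--\eqref{bic} has no weak solution on $[0,T]$ for $T>T^*$.
\begin{enumerate}[\rm (i)]
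\item Hypothesis \eqref{hp} holds, $p_i=p_i(v)$ for all $i$, and $E_j(s)<0$ for some $j$ and $s\in(0,1)$.
\item We have $n=2$, $q_1(s)=s$, $q_2(s)=s^\alpha$ with any sufficiently large integer $\alpha$, and $p_i=\exp(\pa\chi/\pa u_i)$ with a suitable convex function $0\le\chi\in C^\infty(\overline\D)$. Here, $u^0$ can be chosen with values in $\D$.
\end{enumerate}
\end{theorem}

By part (i), the two-species result is sharp up to the borderline case $\min E_i=0$. Part (ii) satisfies \eqref{ZJ}, so \eqref{same} cannot be deleted from the theorem of \cite{ZaJu17}. This does not depend on our notion of solution. In (ii), a solution with the regularity and flux of Theorem \ref{thm.ex} (iii), with $q_i$ in place of $q$, also satisfies Definition \ref{def.weak}, since every $f\in\F$ is a Lipschitz function of the quantities $\sqrt{q_i}$ and $\sqrt{u_iq_i}$. Both counterexamples come from a loss of parabolicity. We show that every weak solution is trapped on a segment along which diffusion runs backward.

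For constant $p_i$ and increasing $q_i$, parabolicity is never lost. Nevertheless, \eqref{h.two} has no analogue for three species.

\begin{theorem}[Absence of an entropy]\label{thm.noent}
Let $n=3$ and $p_i=1$. There exist $q_1,q_2,q_3\in C^\infty([0,1])$ with $q_i(0)=0$ and $q_i'>0$ in $[0,1]$, and a set $K\subset\D$ with nonempty interior, such that the following holds. The eigenvalues of $A(u)$ are positive for all $u\in\D$, but every $h\in C^2(\D)$ for which $h''A$ is positive semidefinite in $\D$ is affine on $K$.
\end{theorem}

In the proof, the functions $q_i$ increase one after the other in thin adjacent layers. Each layer produces a $2\times2$ diffusion matrix on a level set of $v$. In the language of switched systems \cite{Lib03}, these three matrices have no common quadratic Lyapunov function. The main work is to prevent a normalized sequence of entropies from tending to zero as the layers shrink.

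\section{Auxiliary results}\label{sec.aux}

\subsection{Triangles with a common side}

\begin{lemma}\label{lem.tri}
Let \eqref{hp} and {\rm (A)} or {\rm (B)} hold, and set $x_i=\sqrt{D_i}$, $y_i=\sqrt{E_i/\mu}$. There exist a continuous function $L:(0,1)\to(0,\infty)$ and $C>0$ such that, for all $i$ and $s\in(0,1)$, the numbers $x_i$, $y_i$, $L$ are the side lengths of a nondegenerate triangle whose circumcircle has diameter $R_i\le C\max_jx_j$.
\end{lemma}

\begin{proof}
In case (A), we have $x_1^2+x_2^2=y_1^2+y_2^2=:R^2$ by \eqref{mu}. Thus, there are $\beta,\gamma\in(0,\pi/2)$ with
$$
  x_1=R\sin\beta,\quad x_2=R\cos\beta,\quad y_1=R\sin\gamma,\quad y_2=R\cos\gamma.
$$
Set $L=R\sin(\beta+\gamma)$. Inscribe in a circle of diameter $R$ the triangles with angles $(\beta,\gamma,\pi-\beta-\gamma)$ and $(\pi/2-\beta,\pi/2-\gamma,\beta+\gamma)$. By the law of sines, their sides are $(x_1,y_1,L)$ and $(x_2,y_2,L)$.

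In case (B), definition \eqref{mu} and $\Theta_2^2\le\max_iD_i/\min_iE_i$ give $\Theta_1\le\theta\sqrt\mu$ and $\Theta_2\sqrt\mu\le\theta$. This means that
\begin{equation}\label{xy}
  y_i-\theta x_i\le y_j+\theta x_j,\qquad x_i-\theta y_i\le x_j+\theta y_j
  \quad\mbox{for all }i,j.
\end{equation}
Let $g_i=\max\{x_i,y_i\}$ and $l_i=\min\{x_i,y_i\}$. Both right-hand sides in \eqref{xy} are at most $g_j+\theta l_j$. Therefore, $L:=\max_i(g_i-\theta l_i)$ satisfies $|L-g_i|\le\theta l_i$ for all $i$, and the triangles exist. The angle $\beta$ opposite to the side $l_i$ is at most $\pi/2$, and $l_i^2=(g_i-L)^2+4g_iL\sin^2(\beta/2)$. Hence,
$$
  R_i^2=\frac{l_i^2}{\sin^2\beta}\le\frac{l_i^2}{2\sin^2(\beta/2)}
  \le\frac{2g_iL}{1-\theta^2}\le\frac{4g_i^2}{1-\theta^2}.
$$
Finally, $\min_jy_j\le\theta^{-1}\max_jx_j$ by \eqref{mu}, so \eqref{xy} yields $g_i\le(2+\theta^{-1})\max_jx_j$.
\end{proof}

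\subsection{Positive definiteness of $h''A$}

\begin{lemma}\label{lem.HA}
Let \eqref{hp} and one of {\rm (A)}, {\rm (B)}, {\rm (C)} hold. Then $h''$ is positive definite in $\D$. Moreover, there are constants $c_\eps>0$ (for $0<\eps<1/2$) and $C>0$ such that for all $u\in\D$ and $z\in\R^n$,
\begin{align}
  z^\top h''(u)A(u)z &\ge c_\eps\sum_{i=1}^n\frac{z_i^2}{u_i}
  \qquad\mbox{if }\eps\le v\le1-\eps, \label{E1} \\
  |A(u)z|^2 &\le C\omega(v)\,z^\top h''(u)A(u)z,
  \qquad\omega(s):=(1-s)\max_iq_i(s). \label{E2}
\end{align}
\end{lemma}

\begin{proof}
{\em Cases (A) and (B).} Put $Y=\sum_jz_j/(1-v)$, $X_i=z_i/u_i-Y$, and $Z=\mu Y$. Then
$$
  \sum_{i=1}^nu_iX_i=0,\qquad
  \sum_{i=1}^n\frac{z_i^2}{u_i}=\sum_{i=1}^nu_i(X_i^2+Y^2).
$$
From \eqref{h.AB}, \eqref{def.A}, and \eqref{DE} we obtain
$$
  (h''z)_i=X_i+Z,\qquad (Az)_i=u_i(D_iX_i+E_iY)=u_i(x_i^2X_i+y_i^2Z).
$$
In particular, $z^\top h''z=\sum_iu_i(X_i^2+\mu Y^2)>0$ for $z\neq0$.

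Place the $i$th triangle of Lemma \ref{lem.tri} in $\R^2$ with vertices $0$, $a_i$, $b_i$, where $|a_i|=x_i$ and $|b_i|=y_i$. Then $2a_i\cdot b_i=x_i^2+y_i^2-L^2$. As $L$ does not depend on $i$, we may subtract $L^2Z\sum_iu_iX_i=0$ and find that
$$
  z^\top h''Az=\sum_{i=1}^nu_i\big((X_i+Z)(x_i^2X_i+y_i^2Z)-L^2X_iZ\big)
  =\sum_{i=1}^nu_i|X_ia_i+Zb_i|^2.
$$
The Gram matrix of $a_i$, $b_i$ is positive definite and continuous in $s\in(0,1)$, and $\mu$ is positive and continuous. This proves \eqref{E1}.

Let $c_i$ be the point of the circumcircle opposite to $0$. Then $|c_i|=R_i$ and, by Thales' theorem, $c_i\cdot a_i=x_i^2$ and $c_i\cdot b_i=y_i^2$. Thus,
$$
  (Az)_i=u_i\,c_i\cdot(X_ia_i+Zb_i).
$$
Since $u_iR_i^2\le C\omega(v)$, estimate \eqref{E2} follows.

{\em Case (C).} Let $U=\diag(u_i)$, $B=\diag(\alpha_ip_iq_i)$, and
$$
  M=U^{1/2}h''U^{1/2}=\diag(1/\alpha_i)+U^{1/2}\Psi''U^{1/2}.
$$
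By \eqref{flux}, we have $A=BUh''$, that is,
\begin{equation}\label{BM}
  U^{-1/2}AU^{1/2}=BM\quad\mbox{in }\D.
\end{equation}
By continuity, $A$ and the symmetric matrix $B^{1/2}MB^{1/2}$ have the same characteristic polynomial in all of $\D_*$. So $M$ is positive definite, uniformly on compact subsets of $\D_*$. With $y=U^{-1/2}z$, we have $z^\top h''Az=|B^{1/2}My|^2$ and $Az=U^{1/2}BMy$. These identities give \eqref{E1} and \eqref{E2}.
\end{proof}

In all three cases, $h$ is the sum of a function in $C^2(\D_*)$ and of positive multiples of $u_i\log u_i$. Hence, $U^{1/2}h''U^{1/2}$ is continuous on $\D_*$, and so is $U^{-1/2}AU^{1/2}$ by \eqref{def.A}. Their product has the symmetric part $S$. Together with \eqref{E1}, this proves the assertions on $S$ in Theorem \ref{thm.ex}.

\subsection{Scalar equations}

In this subsection, $\sigma$ and $\sigma^0$ are bounded functions, $j\in L^2(\Omega\times(0,T);\R^d)$, and
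\begin{equation}\label{scalar}
  \int_\Omega(\sigma(t)-\sigma^0)\phi\,dx+\int_0^t\int_\Omega j\cdot\na\phi\,dxdt'=0
  \quad\mbox{for }\phi\in H^1(\Omega),\ t\in[0,T].
\end{equation}
The first lemma is a well-known chain rule; see \cite{AlLu83}.

\begin{lemma}\label{lem.chain}
If $G\in C^1(\R)$ is convex and $G'(\sigma)\in L^2(0,T;H^1(\Omega))$, then for a.e.\ $t$,
$$
  \int_\Omega G(\sigma(t))dx+\int_0^t\int_\Omega j\cdot\na G'(\sigma)dxdt'
  \le\int_\Omega G(\sigma^0)dx.
$$
\end{lemma}

\begin{proof}
Set $\sigma=\sigma^0$ and $j=0$ for negative times. By convexity and \eqref{scalar}, for a.e.\ $r\in(0,T)$,
$$
  \int_\Omega\big(G(\sigma(r))-G(\sigma(r-\tau))\big)dx
  \le-\int_\Omega\na G'(\sigma(r))\cdot\int_{r-\tau}^rj\,dt'dx.
$$
Divide by $\tau>0$, integrate over $r\in(0,t)$, and let $\tau\to0$.
\end{proof}

We write $[\sigma]_a^b=\max\{a,\min\{\sigma,b\}\}$.

\begin{lemma}\label{lem.back}
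Let $m$ be continuous on an open interval $I$, negative on a compact interval $I_0\subset I$, and positive at some point on either side of $I_0$. Let $\sigma^0:\Omega\to I_0$ be nonconstant. Assume that, for all $[a,b]\subset I$, we have $[\sigma]_a^b\in L^2(0,T;H^1(\Omega))$ and $j=m(\sigma)\na[\sigma]_a^b$ a.e.\ on $\{a<\sigma<b\}$. Then $T\le T^*$, where $T^*<\infty$ depends only on $m$, $\sigma^0$, and $\Omega$.
\end{lemma}

\begin{proof}
Let $[\sigma_-,\sigma_+]\subset I$ be the maximal interval containing $I_0$ on which $m\le0$. There are intervals $[a,b]$, with $a>\sigma_+$ arbitrarily close to $\sigma_+$, on which $m>0$. Lemma \ref{lem.chain} with $G(r)=\int_a^r([r']_a^b-a)dr'$ gives $\int_\Omega G(\sigma(t))dx\le0$, that is, $\sigma\le a$. Hence $\sigma\le\sigma_+$, and likewise $\sigma\ge\sigma_-$.

The mean value $\bar\sigma\in I_0$ of $\sigma$ is conserved. Set $N(r)=-\int_{\bar\sigma}^rm\,dr'$, so that $j=-\na N(\sigma)$. On $[\sigma_-,\sigma_+]$, the function $N$ is nondecreasing and $N'(\bar\sigma)>0$. Thus, $N(r)(r-\bar\sigma)\ge c(r-\bar\sigma)^2$ on this interval, with $c>0$. Let $\psi(t)$ be the mean-free solution to $-\Delta\psi=\sigma(t)-\bar\sigma$ with homogeneous Neumann conditions. By the Poincar\'e inequality,
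$$
  \frac12\frac{d}{dt}\int_\Omega|\na\psi|^2dx=\int_\Omega N(\sigma)(\sigma-\bar\sigma)dx
  \ge c'\int_\Omega|\na\psi|^2dx,\qquad c'>0.
$$
As $\na\psi(0)\neq0$, the norm $\|\na\psi(t)\|_{L^2(\Omega)}$ grows exponentially. But it is bounded by $C(\Omega)(\sigma_+-\sigma_-)$, which bounds $T$.
\end{proof}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

\subsection{Galerkin approximation}

Fix $u^*\in\D$. For $0<\delta<1$, the function $(1-\delta)u^0+\delta u^*$ has values in a compact convex subset of $\D$, and its entropy density is at most $(1-\delta)h(u^0)+\delta h(u^*)$. Extending it by $u^*$ and mollifying, we find $u^{0,k}\in C^\infty(\overline\Omega;\D)$ such that
$$
  u^{0,k}\to u^0\ \mbox{ in }L^2(\Omega),\qquad
  \limsup_{k\to\infty}\int_\Omega h(u^{0,k})dx\le\int_\Omega h(u^0)dx.
$$
Choose positive numbers $\eps_k\to0$ with $\eps_k\le v^{0,k}\le1-\eps_k$, and $\zeta_k\in C_c^\infty(0,1)$ with $0\le\zeta_k\le1$ and $\zeta_k=1$ on $[\eps_k,1-\eps_k]$. Let $\psi_k\in C^2(0,1)$ be convex and nonnegative, vanish near the support of $\zeta_k$, and tend to $+\infty$ at $0$ and at $1$. We set $h_k(u)=h(u)+\psi_k(v)$.

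For each $w\in\R^n$, the function $h_k(u)-w\cdot u$ attains its minimum over $\D_*$. The minimizer lies in $\D$, since the derivative with respect to $u_i$ is $-\infty$ where $u_i=0$. As $h_k''$ is positive definite, $h_k':\D\to\R^n$ is a $C^1$ diffeomorphism.

Let $(\phi_l)\subset C^1(\overline\Omega;\R^n)$ be a dense sequence in $H^1(\Omega;\R^n)$, and let $V_k$ be spanned by $\phi_1,\ldots,\phi_k$ and $w^{0,k}:=h_k'(u^{0,k})$. Choose $\delta_k>0$ with $\delta_k(1+\|w^{0,k}\|_{L^2(\Omega)}^2)\to0$. We look for $w^k(t)\in V_k$ with $w^k(0)=w^{0,k}$ and
\begin{equation}\label{gal}
  \frac{d}{dt}\int_\Omega(u^k+\delta_kw^k)\cdot\phi\,dx+\int_\Omega J^k:\na\phi\,dx=0
  \quad\mbox{for }\phi\in V_k,
\end{equation}
where $u^k=(h_k')^{-1}(w^k)$ and $J^k=\zeta_k(v^k)A(u^k)\na u^k$. This is a system of ordinary differential equations with continuous coefficients and a positive definite mass matrix. Peano's theorem provides a local solution. Taking $\phi=w^k(t)$ and using $\zeta_k\psi_k''=0$, we obtain
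\begin{equation}\label{ei.k}
  \int_\Omega\Big(h_k(u^k)+\frac{\delta_k}{2}|w^k|^2\Big)(t)dx+\int_0^t\int_\Omega P^kdxdt'
  =\int_\Omega\Big(h(u^{0,k})+\frac{\delta_k}{2}|w^{0,k}|^2\Big)dx,
\end{equation}
where $P^k=\zeta_k(v^k)\na u^k:h''(u^k)A(u^k)\na u^k\ge0$. Hence, $w^k$ stays bounded in $V_k$ and exists for all $t>0$.

The right-hand side of \eqref{ei.k} is bounded in $k$. Therefore, $\delta_kw^k\to0$ in $L^\infty(0,\infty;L^2(\Omega))$. Moreover, by \eqref{E2},
\begin{equation}\label{est.J}
  |J^k|^2\le C\omega(v^k)P^k,
\end{equation}
so $(J^k)$ is bounded in $L^2(\Omega\times(0,\infty))$. Finally, \eqref{E1} shows that for all $f\in\F$, $\zeta\in C_c^\infty(0,1)$, and $T>0$,
\begin{equation}\label{est.H1}
  f(u^k)\ \mbox{ and }\ \zeta(v^k)(u_i^k)^{1/2}\quad
  \mbox{are bounded in }L^2(0,T;H^1(\Omega)).
\end{equation}

\subsection{The limit $k\to\infty$}

We pass to subsequences without relabeling and write $\Omega_T=\Omega\times(0,T)$. Let $J^k\rightharpoonup J$ weakly in $L^2(\Omega\times(0,\infty))$. Integrating \eqref{gal} in time, we see that $\int_\Omega u^k(t)\cdot\phi_l\,dx$ converges for all $l$ and $t$. Thus, $u^k(t)\rightharpoonup u(t)$ weakly in $L^2(\Omega)$ for every $t$. The limit has values in $\overline\D$, and the pair $(u,J)$ satisfies \eqref{weak}.

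Since $L^2(\Omega)$ embeds compactly into $H^1(\Omega)'$, dominated convergence gives $u^k\to u$ strongly in $L^2(0,T;H^1(\Omega)')$. In view of \eqref{est.H1},
\begin{equation}\label{prod}
  \int_{\Omega_T}(u_i^k-u_i)f(u^k)dxdt\to0\quad\mbox{for }f\in\F,\ i=1,\ldots,n.
\end{equation}
We first take $f(u)=[v]_\eps^{1-\eps}$ and sum over $i$. Together with the weak convergence of $(v^k)$, this gives
$$
  \int_{\Omega_T}|f(u^k)-f(u)|^2dxdt\le\int_{\Omega_T}(v^k-v)(f(u^k)-f(u))dxdt\to0.
$$
As $\eps$ is arbitrary, $v^k\to v$ strongly in $L^2(\Omega_T)$. Next, we take $f(u)=\zeta(v)u_i$ with $0\le\zeta\in C_c^\infty(0,1)$ in \eqref{prod}. Because $\zeta(v^k)u_i$ converges strongly, it follows that $\int_{\Omega_T}\zeta(v^k)(u_i^k-u_i)^2dxdt\to0$. Since $v=1$ means $u=0$, we may assume that
\begin{equation}\label{ae}
  v^k\to v\quad\mbox{a.e.},\qquad u^k\to u\quad\mbox{a.e. on }\{v>0\}.
\end{equation}
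Consequently, the sequences in \eqref{est.H1} converge to $f(u)$ and $\zeta(v)\sqrt{u_i}$, a.e.\ and weakly in $L^2(0,T;H^1(\Omega))$.

To identify $J$, let $\zeta,\tilde\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\tilde\zeta=1$ near the support of $\zeta$. For large $k$,
$$
  \zeta(v^k)J^k=\zeta(v^k)A(u^k)\na\big(\tilde\zeta(v^k)u^k\big).
$$
The matrices $\zeta(v^k)A(u^k)$ are bounded and converge a.e., while the gradients converge weakly in $L^2$. Hence, $J=A(u)\na u$ on $\{0<v<1\}$. On the remaining part $Z$ of $\Omega_T$, we have $\omega(v^k)\to0$ a.e. By \eqref{est.J} and the Cauchy--Schwarz inequality,
$$
  \int_Z|J^k|dxdt\le C\bigg(\int_Z\omega(v^k)dxdt\bigg)^{1/2}\to0.
$$
So $J=0$ on $Z$, and part (i) is proved.

\subsection{Entropy inequality}

With $\zeta$, $\tilde\zeta$ as above and $\sqrt u=(\sqrt{u_1},\ldots,\sqrt{u_n})$, we have for large $k$
$$
  P^k\ge4\big|\big(\zeta(v^k)S(u^k)\big)^{1/2}\na\big(\tilde\zeta(v^k)\sqrt{u^k}\big)\big|^2.
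$$
The expression inside the norm converges weakly in $L^2(\Omega_T)$, by the argument used for the flux. Furthermore, $h_k\ge h$, and $u\mapsto\int_\Omega h(u)dx$ is weakly lower semicontinuous on $L^2(\Omega;\overline\D)$. We take the limit inferior in \eqref{ei.k} and then let $\zeta$ increase to $1$ on $(0,1)$. This gives \eqref{ei} and part (ii).

\subsection{The case of equal functions $q_i$}

Assume \eqref{same}--\eqref{ZJ}. By Remark \ref{rem.ex}, (C) holds with $\alpha_i=1$ and $\Psi=\chi+\int_1^v\log q\,ds$. In the notation of Lemma \ref{lem.HA}, we have $|My|\ge|y|$ and
$$
  My=y+U^{1/2}\chi''U^{1/2}y+\frac{q'}{q}\Big(\sum_jz_j\Big)\sqrt u.
$$
Hence, $(1-v)(q'/q)^2(\sum_jz_j)^2\le C|My|^2$. The factor $1-v$ can be dropped, since $q'/q$ is bounded for $v\ge1/2$ and $(\sum_jz_j)^2\le|y|^2$. As the $p_i$ are bounded from below,
$$
  z^\top h''Az\ge cq|My|^2
  \ge c'\bigg(q\sum_{i=1}^n\frac{z_i^2}{u_i}+\frac{(q')^2}{q}\Big(\sum_{j=1}^nz_j\Big)^2\bigg),
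$$
which is the asserted lower bound.

Under \eqref{same}--\eqref{ZJ}, the map $h':\D\to\R^n$ is itself bijective \cite[Section 3.1]{ZaJu17}. We may therefore run the above scheme with $\zeta_k=1$ and $\psi_k=0$. Then $\sqrt q$, $\sqrt{u_iq}$, and $u_ip_i\sqrt q$, evaluated at $u^k$, are bounded in $L^2(0,T;H^1(\Omega))$, and they converge a.e.\ by \eqref{ae}. This gives the stated regularity. Formula \eqref{flux.ZJ} follows from the chain rule on $\{0<v<1\}$. Elsewhere both sides vanish a.e., because $u_ip_i\sqrt q=0$ there. Finally, if $\log q\notin L^1(0,1)$, then $h=+\infty$ on $\{v=0\}$, and \eqref{ei} implies that $v>0$ a.e.
\qed

\section{Proof of Theorem \ref{thm.non}}\label{sec.non}

\subsection{Proof of part (i)}

The positive function $q_j/((1-s)p_j)$ tends to $0$ as $s\to0$ and to $+\infty$ as $s\to1$. By \eqref{DE}, $E_j$ is positive at points arbitrarily close to $0$ and to $1$. Let $\sigma^0$ be smooth and nonconstant, with values in a compact interval on which $E_j<0$. Set $u_j^0=1-\sigma^0$ and $u_i^0=0$ for $i\neq j$. A weak solution is nonnegative and conserves the masses, so $u_i=0$ for $i\neq j$. Lemma \ref{lem.back} applies with $\sigma=v$ and $m=E_j$.

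\subsection{Proof of part (ii)}

Let $\ell(u)=u_1+2u_2-1/2$. The segment $\Gamma=\{u\in\overline\D:\ell(u)=0\}$ is parametrized by
$$
  u=(1/2-2\sigma,\sigma),\qquad v=1/2+\sigma,\qquad0\le\sigma\le1/4,
$$
and has the direction $\tau=(-2,1)^\top$. We first prescribe the values $P_i(\sigma)$ of $p_i$ on $\Gamma$. Writing $a_1=(1/2-2\sigma)P_1$ and $a_2=\sigma P_2$, we see from \eqref{flux} that $A\tau=m(\sigma)\tau$ on $\Gamma$ if and only if
\begin{equation}\label{eigen}
  v^2(a_1/v)'=-2m,\qquad v^{2\alpha}(a_2/v^\alpha)'=m.
\end{equation}

{\em Step 1: The rates on $\Gamma$.} Choose a positive function $P_1\in C^\infty([0,1/4])$ such that $a_1=1-8\sigma$ on $[0,1/16]$ and $(a_1/v)'>0$ at some point. Define $m$ by the first equation in \eqref{eigen}. Then $m=5/2$ and $P_1'<0$ on $[0,1/16]$. Moreover, $m(1/4)>0$, and $m$ is negative somewhere. The second equation is solved by
$$
  a_2=v^\alpha W,\qquad W(\sigma)=\int_0^\sigma m(r)(1/2+r)^{-2\alpha}dr.
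$$
We claim that, for large $\alpha$, the smooth function $P_2=a_2/\sigma$ is positive and
\begin{equation}\label{gprime}
  g'>0\quad\mbox{on }[0,1/4],\qquad\mbox{where }g=\log P_2-2\log P_1.
\end{equation}

On $[0,1/16]$, the function $m$ is a positive constant. Hence $P_2>0$ there, and differentiating \eqref{eigen} gives $a_2''=\alpha(\alpha-1)a_2/v^2\ge0$. As $a_2(0)=0$, we have $P_2'\ge0$ and thus $g'>0$.

On $[1/16,1/4]$, we have $|W'|\le C(18/32)^{-2\alpha}$, whereas $W(1/16)\ge\frac{5}{64}(17/32)^{-2\alpha}$. So for large $\alpha$, we have $W>0$ and $|W'/W|\le1$ on this interval, and
$$
  (\log P_2)'=\frac{\alpha}{v}-\frac1\sigma+\frac{W'}{W}\ge\alpha-17.
$$
Since $P_1$ does not depend on $\alpha$, the claim follows.

{\em Step 2: Construction of $\chi$.} Extend $\log P_1$ and $g$ smoothly to $[0,1]$, keeping $g'>0$. For $\delta,\beta>0$, let
$$
  \chi(u)=\int_0^{u_2}g(r)dr+\delta\sin\Big(\frac{\ell(u)}{\delta}\Big)\log P_1(u_2)
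  +\beta\ell(u)^2+C,
$$
with $C$ so large that $\chi\ge0$. On $\Gamma$, we have $\pa\chi/\pa u_1=\log P_1$ and $\pa\chi/\pa u_2=g+2\log P_1=\log P_2$, as required. In the affine coordinates $(\sigma,\ell)=(u_2,\ell(u))$,
$$
  \chi_{\sigma\sigma}\ge\min g'-C'\delta,\qquad|\chi_{\sigma\ell}|\le C',\qquad
  \chi_{\ell\ell}\ge2\beta-C'/\delta,
$$
where $C'$ is independent of $\delta$ and $\beta$. Thus, $\chi$ is convex on $\overline\D$ if we choose first $\delta$ small and then $\beta$ large.

On $\Gamma$, the row vector $(1,2)A$ annihilates $\tau$. Therefore,
\begin{equation}\label{left}
  (1,2)A=\lambda\,(1,2)\quad\mbox{on }\Gamma,\qquad\lambda=\operatorname{tr}A-m.
\end{equation}
By \eqref{def.A}, $\lambda$ is the sum of $2\beta(a_1q_1+4a_2q_2)$ and a continuous function that is independent of $\beta$. Since $a_1q_1+4a_2q_2>0$ on the closed segment, we may enlarge $\beta$ so that $\lambda>0$.

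{\em Step 3: Weak solutions stay on $\Gamma$.} Let $u$ be a weak solution with $u^0(x)\in\Gamma$. Then $\ell(u)$ satisfies \eqref{scalar} with zero initial datum and $j=J_1+2J_2$. The set $\{|\ell|\le1/4\}$ is compact in $\D_*$. On it, the point $\hat u=u/(1+2\ell(u))\in\Gamma$ satisfies $|u-\hat u|\le C|\ell(u)|$. As $A$ is Lipschitz continuous, \eqref{left} gives
$$
  j\cdot\na\ell(u)\ge\lambda(\hat u)|\na\ell(u)|^2-C|\ell(u)||\na u|^2
  \quad\mbox{on }\{|\ell(u)|\le1/4\}.
$$
For $0<\eps\le1/4$, the function $[\ell]_{-\eps}^\eps$ belongs to $\F$. Lemma \ref{lem.chain} with $G_\eps(r)=\eps^{-1}\int_0^r[r']_{-\eps}^\eps dr'$ yields
$$
  \int_\Omega G_\eps(\ell(u(t)))dx\le C\iint_{\{0<|\ell(u)|<\eps\}}|\na u|^2dxdt'.
$$
As $\eps\to0$, the right-hand side tends to zero and $G_\eps(r)\to|r|$. Hence, $\ell(u)=0$ a.e.

It follows that $u\in L^2(0,T;H^1(\Omega))$ and $J_2=m(u_2)\na u_2$. We choose $u_2^0$ smooth and nonconstant, with values in a compact subinterval of $(0,1/4)$ on which $m<0$. Lemma \ref{lem.back} with $\sigma=u_2$ finishes the proof.
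\qed

\section{Proof of Theorem \ref{thm.noent}}\label{sec.noent}

Let $\Lambda=\diag(\lambda_1,\lambda_2,\lambda_3)=\diag(1,16,256)$. For $j=1,2,3$, let $\gamma_j\in C^\infty(\R)$ be odd and nondecreasing, with $\gamma_j=0$ on $[0,j-1]$, $\gamma_j=1$ on $[j,\infty)$, and $\gamma_j'(j-1/2)>0$. We define
$$
  q_j(s)=\lambda_j(1-e^{-s/\eps})\bigg(1+\kappa\gamma_j\Big(\frac{s-1/4}{\eps}\Big)\bigg).
$$
Here, $\kappa\in(0,1/50]$ is a small fixed number, and $\eps>0$ is small in terms of $\kappa$. The constants in the $O$-terms below depend on neither. Clearly, $q_j(0)=0$ and $q_j'>0$ in $[0,1]$.

Let $\one=(1,1,1)^\top$, $N=\one^\perp$, $u^*=\one/4$, and $r=1/50$. We introduce discs and a flat double cone by
$$
  \Sigma_\rho=\{u^*+y:y\in N,\ |y|\le\rho\},\qquad
  K=\operatorname{conv}\big(\Sigma_r\cup\{u^*+\kappa\one,\,u^*-\kappa\one\}\big).
$$
On $K$, we have $0.23\le u_i\le0.27$.

The matrix $A=\diag(q_i)+b\one^\top$, where $b_i=u_iq_i'>0$, is similar to the positive definite matrix $(q_i\delta_{ij}+\sqrt{b_ib_j})$. So its eigenvalues are positive. Call $h\in C^2(\D)$ {\em admissible} if $h''A$ is positive semidefinite in $\D$. Admissible functions are convex, by Lyapunov's formula
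$$
  h''=\int_0^\infty e^{-tA^\top}(h''A+A^\top h'')e^{-tA}dt.
$$
We show that for small $\eps$ they are affine on $K$. Suppose not. Then there are admissible functions $h_\eps$, for a sequence $\eps\to0$, which we can normalize by
$$
  h_\eps(u^*)=0,\qquad h_\eps'(u^*)=0,\qquad\max_Kh_\eps=1.
$$
They are convex and satisfy $0\le h_\eps\le1$ on $K$. In the interior of $K$, their gradients are therefore locally bounded, and a subsequence converges locally uniformly to a convex function $h\ge0$ with $h(u^*)=0$. If $u_\eps$ tends to an interior point $u$, then every limit point of $h_\eps'(u_\eps)$ lies in the subdifferential $\pa h(u)$.

{\em Step 1: A two-point inequality.} For $z\in(0,\infty)^3$, let $V(z)\in(0,1)$ be the unique solution to $V+\sum_iz_iq_i(V)=1$. The smooth map $z\mapsto(z_iq_i(V(z)))_i\in\D$ is the inverse of $u\mapsto(u_i/q_i(v))_i$. Let $u,\tilde u\in K$ correspond to $z,\tilde z$, and let $Z$ be the box with opposite corners $z$ and $\tilde z$. For $y\in Z$, we have $y_i\max_{[0,1]}q_i\le0.3$. Thus, $V(y)\ge0.1$ and $q_i(V(y))=\lambda_i(1+O(\kappa))$.

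By Schauder's theorem in $C^0([0,1];Z)$, there is a curve $y$ such that
$$
  y_i(x)=z_i+J_i\int_0^x\frac{dx'}{q_i(V(y(x')))^2},\qquad
  J_i=(\tilde z_i-z_i)\bigg(\int_0^1\frac{dx'}{q_i(V(y(x')))^2}\bigg)^{-1}.
$$
Indeed, the right-hand side maps $C^0([0,1];Z)$ continuously into a uniformly Lipschitz subset of itself. By \eqref{flux}, the corresponding curve $c$ in $\D$ satisfies $A(c)c'=J$, and it joins $u$ to $\tilde u$. Therefore,
\begin{equation}\label{two}
  (h_\eps'(\tilde u)-h_\eps'(u))\cdot J=\int_0^1(c')^\top h_\eps''(c)A(c)c'\,dx\ge0,
\end{equation}
where
\begin{equation}\label{J}
  J_i=\lambda_i^2(1+O(\kappa))(\tilde z_i-z_i)=\lambda_i(\tilde u_i-u_i)+O(\kappa).
\end{equation}

{\em Step 2: The gradients do not vanish in the limit.} Let $r'=(1-\kappa^2)r$. We claim that there are points $\tilde u_\eps$ and a constant $c_1>0$ with
\begin{equation}\label{nontriv}
  \operatorname{dist}(\tilde u_\eps,\Sigma_{r'})\le2\eps,\qquad
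  |h_\eps'(\tilde u_\eps)|\ge c_1.
\end{equation}
The maximum of $h_\eps$ over $K$ is attained at an extreme point $u$. Let $g=h_\eps'(u)$. By convexity, $g\cdot(u-u^*)\ge1$, so that $|g|\ge1$, and $g\cdot(y-u)\le0$ for all $y\in K$. In view of \eqref{two}, it suffices to find $\tilde u\in K$, within distance $2\eps$ of $\Sigma_{r'}$, for which $g\cdot J\ge c_1|g||J|>0$. Fix $\tau\in N$ with $|\tau|=r/2$ and $\one\cdot\Lambda\tau>0$.

If $u=u^*\pm\kappa\one$, the inequalities $g\cdot(y-u)\le0$ for $y\in\Sigma_r$ imply that $g/|g|=\pm\one/\sqrt3+O(\kappa)$. We take $\tilde u=u^*\pm\tau$. Then $J=\pm\Lambda\tau+O(\kappa)$ by \eqref{J}, which suffices for small $\kappa$.

Otherwise $u\in\Sigma_r$. We consider the six points
$$
  \tilde u=u+\kappa^2(u^*-u)\pm\frac{k\eps}{3}\one,\qquad k=1,2,3.
$$
They lie in $K$ if $\eps\le\kappa^3$, and $\tilde v=1/4\mp k\eps$. Since $\gamma_i(k)=1$ for $i\le k$ and $\gamma_i(k)=0$ for $i>k$, the first identity in \eqref{J} gives
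$$
  J=\pm\kappa\sum_{i=1}^k\lambda_iu_ie_i+O(\kappa^2),
$$
where $e_i$ are the unit vectors. The three sums form a basis of $\R^3$, uniformly in $u\in K$. For small $\kappa$, one of the six points thus has the required property. This proves \eqref{nontriv}.

{\em Step 3: The limit vanishes on the disc.} Let $\{i,j,k\}=\{1,2,3\}$. On the plane $v=1/4+(j-1/2)\eps$ we have, as $\eps\to0$,
$$
  q_l\to\hat\lambda_l\in[\lambda_l,(1+\kappa)\lambda_l]\quad(l=1,2,3),\qquad
  q_j'\to\infty,\qquad q_i',\,q_k'\to0.
$$
For a fixed $\eta\in N$, the vector $\xi^\eps(u)=A(u)^{-1}\eta$ has the components
$$
  \xi_l^\eps=\frac{\eta_l}{q_l}
  -\frac{u_lq_l'/q_l}{1+\sum_mu_mq_m'/q_m}\sum_m\frac{\eta_m}{q_m}.
$$
Identify the plane with $u^*+N$ by translation along $\one$. Then $\xi^\eps$ converges in $C^1(\Sigma_r)$ to the constant vector $\xi\in N$ with $\xi_i=\eta_i/\hat\lambda_i$ and $\xi_k=\eta_k/\hat\lambda_k$. Admissibility means that $\xi^\eps\cdot\pa_\eta h_\eps'\ge0$. Let $\phi\ge0$ be a test function on the open disc. We integrate by parts on the plane and use the local bound for $h_\eps'$:
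$$
  0\le-\int h_\eps'\cdot\pa_\eta(\phi\xi^\eps)
  =-\int\pa_\xi h_\eps\,\pa_\eta\phi+o(1)\to\int_{\Sigma_r}h\,\pa_\xi\pa_\eta\phi.
$$
Hence, the Hessian $Q$ of any mollification of $h|_{\Sigma_r}$, at any point of its domain, satisfies $Q(\xi,\eta)\ge0$.

Every symmetric bilinear form on $N$ can be written as $Q(\xi,\eta)=\sum_la_l\xi_l\eta_l$. Eliminating $\xi_j$ and $\eta_j$, we arrive at
$$
  (a_i+a_j)\hat\lambda_i\xi_i^2+a_j(\hat\lambda_i+\hat\lambda_k)\xi_i\xi_k
  +(a_k+a_j)\hat\lambda_k\xi_k^2\ge0\quad\mbox{for all }\xi_i,\xi_k\in\R.
$$
This holds for each $j$. In particular, all sums $a_l+a_m$ with $l\neq m$ are nonnegative. Let $\bar a$ be the largest of them. As $\hat\lambda_i$ and $\hat\lambda_k$ differ by a factor of at least $15$, the discriminant condition gives
$$
  |a_j|\le\frac{2(\hat\lambda_i\hat\lambda_k)^{1/2}}{\hat\lambda_i+\hat\lambda_k}\,\bar a
  \le\frac{\sqrt{15}}{8}\,\bar a,\qquad j=1,2,3.
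$$
Then $\bar a\le(\sqrt{15}/4)\bar a$, so $\bar a=0$ and $Q=0$. We conclude that $h$ is affine on the open disc. Since $h\ge0=h(u^*)$, it vanishes there.

{\em Step 4: The limit has no kink along the disc.} By Step 3, any subgradient at a point of the open disc has the form $\pi\one$ with $\pi\in\R$. The associated supporting function $\pi\one\cdot(u-u^*)$ does not depend on the point. Thus, $\pa h$ equals the same set $[\pi_-,\pi_+]\one$ throughout the open disc, and $\pi_-\le0\le\pi_+$.

We apply \eqref{two} to $u=u^*-\tau+\delta\one$ and $\tilde u=u^*+\tau-\delta\one$ with $0<\delta<\kappa/2$. By \eqref{J}, we have $J=2\Lambda\tau+O(\kappa)$, so $\one\cdot J\ge\one\cdot\Lambda\tau>0$ for small $\kappa$. Let first $\eps\to0$ and then $\delta\to0$ along subsequences. As $\pa h$ is monotone and has a closed graph, $h_\eps'(u)$ tends to $\pi_+\one$ and $h_\eps'(\tilde u)$ tends to $\pi_-\one$. Then \eqref{two} gives $\pi_-\ge\pi_+$. Therefore, $\pa h=\{0\}$ on $\Sigma_{r'}$. This contradicts \eqref{nontriv}.
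\qed

\section{Extensions and open problems}\label{sec.ext}

{\em More species.} Theorem \ref{thm.noent} gives systems without entropy for every $n\ge3$. Take $q_3=\cdots=q_n$, and let $\iota:\R^3\to\R^n$ be the linear map which divides the third component into $n-2$ equal parts. The diffusion matrices for $n$ and for three species satisfy $A_n(\iota u)\iota=\iota A_3(u)$. So an entropy density $h$ for $A_n$ would yield the entropy density $h\circ\iota$ for $A_3$.

{\em Arbitrary $q_i$ for three or more species.} For $n\ge3$, constant $p_i$, and arbitrary increasing $q_i$, we have neither proved nor disproved the existence of global weak solutions. Theorem \ref{thm.noent} shows only that a proof cannot rest on an entropy density. We also do not know whether the number $9$ in Remark \ref{rem.ex} is optimal.

{\em The borderline case.} For two species with $p_i=p_i(v)$, the only rates not covered by Theorems \ref{thm.ex} and \ref{thm.non} are those for which $E_1,E_2\ge0$ and one of these functions has a zero in $(0,1)$. Then already the equation for a single species degenerates inside $(0,1)$, and a weaker notion of solution than Definition \ref{def.weak} seems appropriate.

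\begin{thebibliography}{99}
\bibitem{AlLu83} H.~W.~Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. {\em Math. Z.} 183 (1983), 311--341.

\bibitem{BHJ24} M.~Braukhoff, F.~Huber, and A.~J\"ungel. Global martingale solutions for stochastic Shigesada--Kawasaki--Teramoto population models. {\em Stoch. Partial Differ. Equ. Anal. Comput.}, doi:10.1007/s40072-023-00289-7.

\bibitem{BDPS10} M.~Burger, M.~Di Francesco, J.-F.~Pietschmann, and B.~Schlake. Nonlinear cross-diffusion with size exclusion. {\em SIAM J. Math. Anal.} 42 (2010), 2842--2871.

\bibitem{CDJ18} X.~Chen, E.~S.~Daus, and A.~J\"ungel. Global existence analysis of cross-diffusion population systems for multiple species. {\em Arch. Ration. Mech. Anal.} 227 (2018), 715--747.

\bibitem{ChJu21} X.~Chen and A.~J\"ungel. When do cross-diffusion systems have an entropy structure? {\em J. Diff. Eqs.} 278 (2021), 60--72.

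\bibitem{CJLL24} X.~Chen, A.~J\"ungel, X.~Lin, and L.~Liu. Large-time asymptotics for degenerate cross-diffusion population models with volume filling. {\tt arXiv:2306.17425}, 2023.

\bibitem{CJZ26} X.~Chen, A.~J\"ungel, and M.~Zhang. Construction of entropies for cross-diffusion systems. Preprint, 2026. {\tt arXiv:2611.06578}.

\bibitem{GeJu18} A.~Gerstenmayer and A.~J\"ungel. Analysis of a degenerate parabolic cross-diffusion system for ion transport. {\em J. Math. Anal. Appl.} 461 (2018), 523--543.

\bibitem{Jue15} A.~J\"ungel. The boundedness-by-entropy method for cross-diffusion systems. {\em Nonlinearity} 28 (2015), 1963--2001.

\bibitem{Lib03} D.~Liberzon. {\em Switching in Systems and Control}. Birkh\"auser, Boston, 2003.

\bibitem{Mou16} A.~Moussa. Some variants of the classical Aubin--Lions lemma. {\em J. Evol. Equ.} 16 (2016), 65--93.

\bibitem{ZaJu17} N.~Zamponi and A.~J\"ungel. Analysis of degenerate cross-diffusion population models with volume filling. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1--29. {\tt arXiv:1502.05617}.

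\bibitem{ZaJu17c} N.~Zamponi and A.~J\"ungel. Corrigendum to ``Analysis of degenerate cross-diffusion population models with volume filling''. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 789--792.
\end{thebibliography}

\end{document}
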